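\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the Pauli operator with arbitrarily many Aharonov-Bohm
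solenoids, up to and across the continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the spinless and the Pauli Hamiltonian with $N$ Aharonov-Bohm
fluxes placed at arbitrary points of the plane. A basis of the deficiency
subspace, the Krein matrices and the Green functions are expressed through
one explicit Fredholm equation, which is shown to be uniquely solvable at
every nonzero energy, the continuous spectrum included. For solenoids on a
line, in particular for two solenoids, the multiple scattering series
converge geometrically at all these energies. For every configuration we
obtain the nontrapping resolvent bound and a logarithmic resonance-free
region with the best possible coefficient.
\end{abstract}

\section{Introduction}

This paper deals with the Green function of a spin-1/2 particle moving in a
plane pierced by finitely many Aharonov-Bohm (AB) solenoids. Their traces in
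the plane will be called vortices. For two vortices, Geyler and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS} found a basis of the deficiency subspace
and the Krein formula for both components $H^\pm$ of the Pauli operator.
Their formulae involve series whose convergence is proved for
$\Re\sqrt{-z}>0$. They left open what happens when $z$ reaches the positive
half-axis, and with it the spectral analysis based on these formulae. We
remove the restrictions on both the number of vortices and the energy.

Our first aim is a formula for $N$ vortices in arbitrary position which
holds for every $z\neq0$, including both sides of the cut $(0,\infty)$. It
is given in Theorems~\ref{thm:inv}, \ref{thm:green} and \ref{thm:krein}.
Expansions over sequences of vortices go back to
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{S89}, see also Ref.~\cite{HT}, and vortices
on a line were treated by a perturbative formula in Ref.~\cite{S94}. We
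replace such an expansion by an integral equation, and we prove that the
equation is solvable even where its Neumann series diverges. The deficiency
indices $(2N,2N)$ are known, and Correggi and Fermi \cite{CF} classified all
selfadjoint extensions and gave a Krein formula for them, built with cut-off
functions. For two vortices at positive energy, Bogomolny \cite{B} reduced
the problem to a Painlev\'e equation.

The second aim is to decide when the series converge
(Theorem~\ref{thm:series}). For vortices on a line the convergence is
geometric, uniformly for $|z|\geq\epsilon>0$ and up to the cut. With $N=2$
this answers the question of Ref.~\cite{GS} about the limit
$\Re\sqrt{-z}\to0$. For a general configuration the series converge at high
energy, and also in a logarithmic region beyond the cut.

The third aim is to estimate the resolvents (Theorem~\ref{thm:res}). Put
$z=k^2$ and let $L$ be the largest distance between two vortices. For the
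spinless Hamiltonian, and provided that no three vortices are collinear,
Yang \cite{Y} proved that the cut-off resolvent is holomorphic and
$O(|k|^{-1}\ee^{T|\Im k|})$ for
$\Im k>-(\frac1{2L}-\epsilon)\log|k|$ and $\Re k$ large. We prove this for
\[
  \Im k\geq-\frac1{2L}\log\frac{|k|}{C_0},\qquad |k|\geq C_0,
\]
for every configuration, and for $H^\pm$ as well. By Corollary~1.2 of
Ref.~\cite{Y} the coefficient $1/(2L)$ cannot in general be increased. The
non-collinearity hypothesis is also made in the results on wave decay
\cite{CDY} and on Strichartz estimates \cite{YZ} that rest on Ref.~\cite{Y}.
In Ref.~\cite{YZ} it is remarked, without proof, that it may be dropped.
Resonances of three widely separated and almost aligned solenoids were
studied by Tamura \cite{T}.

Section~\ref{sec:prelim} recalls the boundary conditions, and
Section~\ref{sec:one} describes diffraction at one vortex. In
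Section~\ref{sec:amp} we set up the integral equation and show that its
solutions produce wave functions. Section~\ref{sec:def} contains the proof
of solvability and the deficiency basis. The series are examined in
Section~\ref{sec:series}, the Krein formula in Section~\ref{sec:krein}, and
the resolvent bounds in Section~\ref{sec:res}.

\section{Preliminaries. The Hamiltonians and their boundary conditions}
\label{sec:prelim}

We identify $\R^2$ with $\mathbb{C}$. The vortices $a_1,\dots,a_N$,
$N\geq2$, are distinct and carry fluxes $\alpha_j\in(0,1)$. We write
$x-a_j=r_j\ee^{\ii\theta_j}$ and
\[
  A=-\sum_j\alpha_j\dd\theta_j,\qquad \nabla_A=\nabla-\ii A,\qquad
  Y=-\nabla_A^2,\qquad \gamma_j=\frac2\pi\sin(\pi\alpha_j).
\]
Locally $\nabla_A=U^{-1}\nabla U$ with $U=\exp(\ii\sum_j\alpha_j\theta_j)$.
We fix $\beta>0$ smaller than all $\alpha_j$ and all $1-\alpha_j$. Let $X$
be $Y$ restricted to test functions supported away from the vortices, and
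let $\NN(z)=\Ker(X^*-z)$. Throughout,
\[
  z=-\kappa^2 .
\]
Thus $\Re\kappa>0$ corresponds to $z\notin\R_+=[0,\infty)$, and the two
imaginary half-axes correspond to the two sides of the cut.

With $\Arg$ denoting the principal value, set
\[
  \chi_j(x)=\exp\Big(-\ii\sum_{l\neq j}\alpha_l
  \Arg\frac{x-a_l}{a_j-a_l}\Big).
\]
This function is smooth near $x$ if the segment $[a_j,x]$ contains no vortex
other than $a_j$. There $\chi_j\ee^{-\ii\alpha_j\theta_j}$ is locally a
constant multiple of $U^{-1}$. By separation of variables (see the proof of
Lemma~1 in Ref.~\cite{GS}), a square integrable solution of $(Y-z)u=0$ in a
punctured neighborhood of $a_j$ has the form
\begin{equation}\label{eq:local}
  u=\chi_j\Big(\sum_{n=-1,0}b_{j,n}K_{n+\alpha_j}(\kappa r_j)
  \ee^{\ii n\theta_j}
  +\sum_{n\in\Z}c_{j,n}I_{|n+\alpha_j|}(\kappa r_j)\ee^{\ii n\theta_j}\Big).
\end{equation}

The spinless Hamiltonian $H_0$ is the Friedrichs extension of $X$. The
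components $H^\pm$ of the Pauli operator are two other nonnegative
selfadjoint extensions. Let $\Phi_1^n$ and $\Phi_2^n$ be the coefficients of
$r_j^{-|n+\alpha_j|}\ee^{\ii n\theta_j}$ and
$r_j^{|n+\alpha_j|}\ee^{\ii n\theta_j}$ in a function from $\Dom X^*$.
According to Section~III of Ref.~\cite{GS}, the domains of $H_0$, $H^+$ and
$H^-$ are given respectively by $\Phi_1^{-1}=\Phi_1^0=0$,
$\Phi_2^{-1}=\Phi_1^0=0$ and $\Phi_1^{-1}=\Phi_2^0=0$ at every vortex. The
factor $\chi_j$ only adds a multiple of $\Phi_1^0$ to $\Phi_2^{-1}$ and a
multiple of $\Phi_1^{-1}$ to $\Phi_2^0$. Moreover
$K_\mu=\gamma_j^{-1}(I_{-\mu}-I_\mu)$ for $\mu=\alpha_j,1-\alpha_j$. For a
function of the form \eqref{eq:local} the conditions therefore read
\begin{equation}\label{eq:bc}
\begin{aligned}
  H_0:&\quad b_{j,-1}=b_{j,0}=0,\\
  H^+:&\quad b_{j,0}=0,\quad b_{j,-1}=\gamma_jc_{j,-1},\\
  H^-:&\quad b_{j,-1}=0,\quad b_{j,0}=\gamma_jc_{j,0}.
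\end{aligned}
\end{equation}

\section{Diffraction at one vortex}\label{sec:one}

From now on $\kappa\neq0$ and $|\arg\kappa|\leq5\pi/8$. We take $\phi=\pi/4$
if $\Im\kappa\leq0$ and $\phi=-\pi/4$ if $\Im\kappa\geq0$ (either choice for
real $\kappa$), and we use the contour
\[
  \Gamma=\{\sigma=2\operatorname{arsinh}(\ee^{\ii\phi/2}t):\ t\in\R\}.
\]
It is a smooth graph over the real axis with slope at most $\tan(\pi/8)$. On
it $|\mathrm{d}\sigma/\mathrm{d}t|\leq2$,
$\cosh\sigma=1+2\ee^{\ii\phi}t^2$, and $\Im\sigma$ moves monotonically from
$-\phi$ to $\phi$. Put
\[
  E_r(\sigma)=\ee^{-\kappa r\cosh\sigma}.
\]
The same symbol denotes multiplication by this function. Since
$\Re(\kappa\ee^{\ii\phi})\geq|\kappa|\cos(3\pi/8)$, we have on $\Gamma$
\begin{equation}\label{eq:E}
  |E_r|\leq\ee^{-r\Re\kappa-c|\kappa|rt^2},\qquad
  \|t^mE_r\|_{L^p(\Gamma)}\leq
  C\ee^{-r\Re\kappa}(|\kappa|r)^{-\frac m2-\frac1{2p}}.
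\end{equation}
For $\Re\kappa>0$ the constructions below also work with $\phi=0$, that is,
with $\Gamma=\R$.

For a flux $\alpha$ and a deflection angle $\delta\in\R/2\pi\Z$ let
\[
  d_\delta(v)=\frac{\sin(\pi\alpha)}{\pi}\,
  \frac{\ee^{\alpha v}}{\ee^{v+\ii\delta}-1}.
\]
This is the kernel occurring in the one-vortex Green function \cite{S89}. On
$L^2(\Gamma)$ we define
\begin{align*}
  D_\delta g(\sigma)&=\int_\Gamma d_\delta(\sigma-\sigma')g(\sigma')\dd\sigma'
  \qquad(\delta\neq0),\\
  D_0g(\sigma)&=\cos(\pi\alpha)g(\sigma)
  +\mathrm{p.v.}\!\int_\Gamma d_0(\sigma-\sigma')g(\sigma')\dd\sigma'.
\end{align*}
We write $D^j_\delta$ when $\alpha=\alpha_j$. The operator $D_0$ will
describe a wave passing straight through a vortex.

\begin{lem}\label{lem:D}
{\rm(i)} The operators $D_\delta$ are uniformly bounded, and
$D_\delta\to D_0-\ee^{\pm\ii\pi\alpha}$ strongly as $\delta\to\pm0$.

{\rm(ii)} $\int_0^{2\pi}|D_\delta g(\sigma)|^2\dd\delta\leq C\|g\|^2$ for
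all $\sigma\in\Gamma$.

{\rm(iii)} For $\delta\neq0$ the operator $E_rD_\delta$ is Hilbert-Schmidt,
and $\|E_rD_\delta E_{r'}\|\leq C_\delta\|E_r\|_{L^2}\|E_{r'}\|_{L^2}$.
\end{lem}

\begin{proof}
On a Lipschitz graph, the operators with kernels
$(\sigma+\ii\delta-\sigma')^{-1}$, $\delta\in\R\setminus\{0\}$, are
uniformly bounded in $L^2$. As $\delta\to\pm0$ they converge strongly to the
principal value operator $\mp\,\ii\pi$. This is the theorem of
Ref.~\cite{CMM} together with the Plemelj formulae. Now let
$|\delta|\leq\pi$. We have
$d_\delta(v)=\ee^{-\ii\alpha\delta}d_0(v+\ii\delta)$, and
\[
  d_0(w)-\frac{\sin(\pi\alpha)}\pi\Big(\frac1w-\frac1{w+2\pi\ii}\Big)
\]
is holomorphic and $O((1+|w|)^{-2})$ for $|\Im w|\leq3\pi/2$. This gives
(i). The bound on the slope of $\Gamma$ implies
$|d_\delta(v)|\leq C\ee^{-\beta|v|}/(|v|+|\delta|)$ for
$v\in\Gamma-\Gamma$. Statement (iii) follows at once, and (ii) follows from
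Hilbert's inequality.
\end{proof}

The next identity is the classical AB wave function at a complex angle of
incidence.

\begin{lem}\label{lem:AB}
For $0\leq\alpha<1$, $r>0$, $0<\delta<2\pi$ and $\sigma'\in\Gamma$,
\begin{multline*}
  \ee^{\ii\alpha(\pi-\delta)}\ee^{-\kappa r\cosh(\sigma'-\ii\delta)}
  +\int_\Gamma E_r(\sigma)d_\delta(\sigma-\sigma')\dd\sigma\\
  =\sum_{n\in\Z}(-1)^nI_{|n+\alpha|}(\kappa r)\,
  \ee^{\ii n\delta-(n+\alpha)\sigma'}.
\end{multline*}
For fixed $\kappa$ and $r\leq1$, the moduli of the terms have sum at most
$C\exp(Cr\ee^{|\Re\sigma'|})$.
\end{lem}

\begin{proof}
Let $C_\pm$ come from $\Re w=\pm\infty$ along $\Gamma-\ii\pi$, go vertically
upwards at $\Re w=\Re\sigma'\pm1$, and return along $\Gamma+\ii\pi$.
Schl\"afli's formula \cite[\S6.22]{W} gives
\[
  I_\mu(\kappa r)=\frac1{2\pi\ii}\int_{C_\pm}
  \ee^{\kappa r\cosh w\mp\mu w}\dd w .
\]
Use $C_-$ for $n\geq0$ and $C_+$ for $n<0$, and sum the two geometric
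series. The sum in the lemma becomes
\[
  \frac1{2\pi\ii}\Big(\int_{C_-}-\int_{C_+}\Big)\ee^{\kappa r\cosh w}
  \frac{\ee^{\alpha(w-\sigma')}}{1+\ee^{w-\sigma'+\ii\delta}}\dd w .
\]
Replacing $C_--C_+$ by $(\Gamma-\ii\pi)-(\Gamma+\ii\pi)$ produces the
integral on the left-hand side. One must then subtract the residue at
$w=\sigma'+\ii(\pi-\delta)$, and this produces the first term. The last
assertion follows from $|I_\mu(Z)|\leq\ee^{|Z|}|Z/2|^\mu/\Gamma(\mu+1)$.
\end{proof}

If $\Gamma=\R$, the Fourier transform
$\int\ee^{\ii\tau\sigma}g(\sigma)\dd\sigma$ turns $D_\delta$ into
multiplication by
\begin{equation}\label{eq:symbol}
  \widehat D_\delta=-\frac{\sin(\pi\alpha)\,
  \ee^{(\delta-\pi)(\tau-\ii\alpha)}}{\sin(\pi(\alpha+\ii\tau))}
  \quad(0<\delta<2\pi),\qquad
  \widehat D_0=\frac{\ii\sinh(\pi\tau)}{\sin(\pi(\alpha+\ii\tau))}.
\end{equation}
The first formula is Euler's beta integral. The second follows from it by
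Lemma~\ref{lem:D}(i).

\section{The integral equation. Asymptotic behavior near a vortex}
\label{sec:amp}

An \emph{edge} is an ordered pair $e=(e^-,e^+)$ of distinct indices such
that no vortex lies strictly between $a_{e^-}$ and $a_{e^+}$. We write
\[
  a_{e^+}-a_{e^-}=\rho_e\ee^{\ii\vartheta_e},\qquad
  \chi_e=\exp\Big(-\ii\sum_{l\neq e^\pm}\alpha_l
  \Arg\frac{a_{e^+}-a_l}{a_{e^-}-a_l}\Big).
\]
The unknown is a vector $g=(g_e)\in\bigoplus_eL^2(\Gamma)$, where $g_e$ is
the amplitude of the wave arriving at $a_{e^+}$ along $e$. Define the
operator $\cA=\cA(\kappa)$ and the vectors $h_{k,m}$, $m\in\{-1,0\}$, by
\begin{align}
  (\cA g)_e&=\chi_eE_{\rho_e}\sum_{f:\,f^+=e^-}
  D^{e^-}_{\vartheta_e-\vartheta_f}g_f,\label{eq:A}\\
  (h_{k,m})_e&=\tfrac12\,\delta_{k,e^-}\,\chi_eE_{\rho_e}\,
  \ee^{(m+\alpha_k)\sigma+\ii m\vartheta_e}.\nonumber
\end{align}
For fixed $\Gamma$ they are holomorphic in $\kappa$. Let $\Lambda$ be the
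union of the lines through pairs of vortices. For $x\notin\Lambda$ and
$n\in\Z$ put
\begin{align*}
  \cU g(x)&=\sum_j\chi_j(x)\sum_{e^+=j}\int_\Gamma E_{r_j}\,
  D^j_{\theta_j-\vartheta_e}g_e\dd\sigma,\\
  \ell_{j,n}(g)&=(-1)^n\sum_{e^+=j}\ee^{-\ii n\vartheta_e}
  \int_\Gamma\ee^{-(n+\alpha_j)\sigma}g_e(\sigma)\dd\sigma.
\end{align*}
By \eqref{eq:E}, the numbers $\ell_{j,n}(h_{k,m})$ are finite, and the
functionals $\ell_{j,n}\circ\cA$ and $g\mapsto\cU g(x)$ are bounded.

In the following proposition we also allow $\alpha_j=0$, with $b_{j,-1}=0$.
In that case $D^j_0=1$ and $D^j_\delta=0$ for $\delta\neq0$.

\begin{prop}\label{prop:glue}
Suppose that $g=\cA g+\sum_{k,m}b_{k,m}h_{k,m}$. Then
\[
  u=\sum_{k,m}b_{k,m}\chi_kK_{m+\alpha_k}(\kappa r_k)\ee^{\ii m\theta_k}
  +\cU g
\]
extends to a smooth solution of $(Y-z)u=0$ outside the vortices. Near each
$a_j$ it has the expansion \eqref{eq:local}, with the given $b_{j,n}$ and
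with $c_{j,n}=\ell_{j,n}(g)$. As $r=|x|\to\infty$,
\begin{equation}\label{eq:far}
  |u|+|\nabla_Au|=O(r^{-1/4}\ee^{-r\Re\kappa}),\qquad
  \Big(\frac xr\cdot\nabla_A+\kappa\Big)u=O(r^{-5/4}\ee^{-r\Re\kappa}).
\end{equation}
\end{prop}

\begin{proof}
Consider the following function of $\sigma\in\Gamma$:
\[
  F_j(\theta)=\frac12\sum_mb_{j,m}\ee^{(m+\alpha_j)\sigma+\ii m\theta}
  +\sum_{e^+=j}D^j_{\theta-\vartheta_e}g_e .
\]
As $K_\nu(\kappa r)=\frac12\int_\Gamma E_r\ee^{\nu\sigma}\dd\sigma$, we have
\begin{equation}\label{eq:F}
  g_e=\chi_eE_{\rho_e}F_{e^-}(\vartheta_e),\qquad
  u=\sum_ju_j,\quad u_j=\chi_j\int_\Gamma E_{r_j}F_j(\theta_j)\dd\sigma.
\end{equation}
In particular, for some $c>0$,
\begin{equation}\label{eq:decay}
  \int_\Gamma|g_e|\exp(c\,\ee^{|\Re\sigma|})\,|\mathrm{d}\sigma|<\infty .
\end{equation}

Fix a direction $\vartheta$ and let $S_j$ be the sector
$|\theta_j-\vartheta|<\epsilon$. We take $\epsilon$ so small that no $S_j$
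contains a vortex off its axis, and that the kernel of
\[
  V_j[f](x)=\int_\Gamma
  \ee^{-\kappa r_j\cosh(\sigma-\ii(\theta_j-\vartheta))}f(\sigma)\dd\sigma
\]
decays faster than any exponential of $\sigma$ for $x\in S_j$. The exponent
equals $-\kappa(\xi_1\cosh\sigma-\ii\xi_2\sinh\sigma)$, where
$\xi_1+\ii\xi_2=\ee^{-\ii\vartheta}(x-a_j)$. Hence $(\Delta+z)V_j[f]=0$ in
$S_j$. Put $\tilde\chi_j=\chi_j\ee^{-\ii\alpha_j(\theta_j-\vartheta)}$
there.

As long as $\theta$ avoids the directions $\vartheta_e$ with $e^+=j$, the
function $\ee^{\ii\alpha_j\theta}F_j(\theta)$ is a holomorphic function of
$\sigma+\ii\theta$. In the integral for $u_j$ we shift the contour from
$\Gamma+\ii\theta_j$ towards $\Gamma+\ii\vartheta$ and pass to the limit by
Lemma~\ref{lem:D}(i). This gives
\begin{equation}\label{eq:side}
  u_j=\tilde\chi_jV_j[F_j(\vartheta\pm0)]\qquad
  \text{for }0<\pm(\theta_j-\vartheta)<\epsilon .
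\end{equation}

Let $v_j$ be the sum of those $u_l$ for which $a_l$ lies on the closed
half-line $a_j-\R_+\ee^{\ii\vartheta}$. We claim that
\begin{equation}\label{eq:beam}
  v_j=\tilde\chi_jV_j[F_j(\vartheta)]\qquad\text{in }S_j\setminus\Lambda,
\end{equation}
and we argue by induction on the number of vortices on this half-line. If
$a_j$ is the only one, then $F_j$ is continuous at $\vartheta$ and
\eqref{eq:side} applies. Otherwise there is an edge $e=(k,j)$ with
$\vartheta_e=\vartheta$, and $v_j=v_k+u_j$. For $x\in S_k\setminus\Lambda$
the triangle $a_k,a_j,x$ contains no further vortex. So the angles in the
phase factors add, and
\[
  \tilde\chi_k=\chi_e\,\chi_j\,\ee^{\ii\alpha_j(\pi-\delta)},\qquad
  \delta\in(0,2\pi),\quad\delta\equiv\theta_j-\vartheta\pmod{2\pi}.
\]
Also $V_k[f]=V_j[E_{\rho_e}f]$. The induction hypothesis and \eqref{eq:F}
now give
\begin{equation}\label{eq:incoming}
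  v_k=\chi_j\,\ee^{\ii\alpha_j(\pi-\delta)}V_j[g_e]\qquad
  \text{in }S_k\setminus\Lambda .
\end{equation}
On the two halves of $S_j\subset S_k$ this equals
$\tilde\chi_jV_j[\ee^{\pm\ii\pi\alpha_j}g_e]$. By Lemma~\ref{lem:D}(i),
$F_j(\vartheta\pm0)+\ee^{\pm\ii\pi\alpha_j}g_e=F_j(\vartheta)$. Adding
\eqref{eq:side} proves \eqref{eq:beam}.

Let $y$ be a point which is not a vortex. Group the vortices according to
the half-lines from $y$ on which they lie. Each group contributes a function
$v_j$, where $a_j$ is its member nearest to $y$ and $\vartheta=\theta_j(y)$.
Near $y$ the factor $\tilde\chi_j$ is a constant multiple of $U^{-1}$. So
\eqref{eq:beam} shows that $u$ is a smooth solution near $y$.

For $y=a_j$ the groups of the remaining vortices correspond to the edges
with $e^+=j$, and each contributes \eqref{eq:incoming}. Add to this the term
of $u_j$ that contains $g_e$. The result is $\chi_j$ times the left-hand
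side of Lemma~\ref{lem:AB}, integrated against $g_e(\sigma')$. For small
$r_j$, \eqref{eq:decay} permits termwise integration. This yields
\eqref{eq:local} with $c_{j,n}=\ell_{j,n}(g)$.

The Macdonald functions satisfy \eqref{eq:far} by their standard
asymptotics. Consider the $j$th term of $\cU g$ at a point $x\notin\Lambda$.
By its representation through $V_j$, applying $\nabla_A$ inserts a factor
$O(1+t^2)$ under the integral. Applying
$r_j^{-1}(x-a_j)\cdot\nabla_A+\kappa$ inserts
$\kappa(1-\cosh\sigma)=O(t^2)$. Since $r_j^{-1}(x-a_j)-x/r=O(1/r)$, the
Schwarz inequality, Lemma~\ref{lem:D}(i) and \eqref{eq:E} give
\eqref{eq:far}.
\end{proof}

\section{Deficiency subspaces for the case of $N$ vortices}\label{sec:def}

\begin{thm}\label{thm:inv}
For any positions and fluxes, the operator $1-\cA(\kappa)$ has a bounded
inverse whenever $\Re\kappa\geq0$, $\kappa\neq0$.
\end{thm}

\begin{proof}
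Write $\cA=\cA_0+\cA_1$, where $\cA_0$ collects the terms of \eqref{eq:A}
with $\vartheta_f=\vartheta_e$. A straight path has at most $N-1$ edges, so
$\cA_0$ is nilpotent. By Lemma~\ref{lem:D}(iii), $\cA_1$ is Hilbert-Schmidt.
Hence $1-\cA$ is Fredholm of index zero, and it suffices to show that
$g=\cA g$ implies $g=0$. We use induction on $N$. For $N=1$ there are no
edges and nothing to prove.

We first show that $u=\cU g$ vanishes. By Proposition~\ref{prop:glue},
$u=O(r_j^\beta)$ and $\nabla_Au=O(r_j^{\beta-1})$ near $a_j$. So the
vortices do not contribute to Green's formula, and
\[
  \int_{|x|<R}\big(|\nabla_Au|^2+\kappa^2|u|^2\big)
  =-\kappa\int_{|x|=R}|u|^2+O(R^{-1/2}\ee^{-2R\Re\kappa}).
\]
If $\Re\kappa>0$, the right-hand side tends to zero, and $u=0$ because
$\kappa^2\notin(-\infty,0]$. If $\Re\kappa=0$, the imaginary part gives
$\int_{|x|=R}|u|^2\to0$, and Rellich's argument applies. Outside a large
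disk, $Y$ is gauge equivalent to the operator with the single flux
$\sum_j\alpha_j$ at the origin. In that gauge the angular Fourier
coefficients of $u$ are cylinder functions of $|\kappa|r$. Being
$o(r^{-1/2})$, they vanish. Since $u$ is real analytic, $u=0$ everywhere. In
both cases we conclude that $\ell_{j,n}(g)=0$ for all $j$ and all $n\in\Z$.

Now let $a_j$ be an extreme point of the convex hull of the vortices. The
directions $\vartheta_e$ with $e^+=j$ lie in a closed interval $J$ of length
less than $\pi$. Let $\mu$ be the sum, over these edges, of the images of
the measures $\ee^{-\alpha_j\sigma}g_e(\sigma)\dd\sigma$ under
$\sigma\mapsto\xi=\ee^{\sigma+\ii\vartheta_e}$. Then
\[
  \int\xi^n\dd\mu=(-1)^n\ell_{j,-n}(g)=0\qquad(n\geq0),
\]
and for $\theta\notin J+2\pi\Z$
\begin{equation}\label{eq:cauchy}
  F_j(\theta)=\frac{\gamma_j}2\,\ee^{\alpha_j\sigma}
  \int\frac{\xi\dd\mu(\xi)}{\zeta-\xi},\qquad\zeta=\ee^{\sigma+\ii\theta}.
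\end{equation}
The measure $\mu$ is supported in $Z=\exp(\Gamma+\ii J)\cup\{0\}$. This set
has connected complement, and near infinity it lies in a sector of opening
less than $\pi$. So there is $q$, $|q|=1$, such that $\Re(q\xi)$ is bounded
below on $Z$. By \eqref{eq:decay}, the function
$p\mapsto\int\xi\ee^{-pq\xi}\dd\mu$ is holomorphic in a neighborhood of
$[0,\infty)$. All its derivatives vanish at $0$, so it is zero on
$[0,\infty)$. Multiply it by $\ee^{pq\zeta}$ and integrate over $p>0$. It
follows that the Cauchy integral in \eqref{eq:cauchy} vanishes when
$\Re(q\zeta)$ is sufficiently negative, and hence everywhere outside $Z$.
The edges leaving $a_j$ have directions in $J+\pi$. Thus \eqref{eq:F} gives
$g_e=0$ whenever $e^-=j$.

The point $a_j$ does not lie between two other vortices. So the edges not
incident to it are precisely the edges of the configuration with $a_j$
deleted. Choose a continuous branch of $\theta_j$ on the convex hull of that
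configuration. The contribution of $a_j$ to $\chi_e$ is
$\exp(-\ii\alpha_j(\theta_j(a_{e^+})-\theta_j(a_{e^-})))$. Hence the
functions $\exp(\ii\alpha_j\theta_j(a_{e^+}))g_e$ solve the homogeneous
equation for the $N-1$ remaining vortices, and they vanish by induction. Now
$g_e=0$ whenever $e^+\neq j$. The equation $g=\cA g$ then gives $g_e=0$ for
$e^+=j$ as well.
\end{proof}

For $1\leq k\leq N$ and $m\in\{-1,0\}$ we can now define
\begin{equation}\label{eq:psi}
  \psi_{k,m,\kappa}=\chi_kK_{m+\alpha_k}(\kappa r_k)\ee^{\ii m\theta_k}
  +\cU(1-\cA)^{-1}h_{k,m}.
\end{equation}
For a source point $y\notin\Lambda$ set
\begin{gather*}
  \chi(x,y)=\exp\Big(-\ii\sum_l\alpha_l\Arg\frac{x-a_l}{y-a_l}\Big),\qquad
  p_j^y=\frac1{4\pi}\,\overline{\chi_j(y)}\,E_{r_j(y)},\\
  (h^y)_e=\chi_eE_{\rho_e}D^j_{\vartheta_e-\theta_j(y)-\pi}\,p_j^y
  \qquad(j=e^-),
\end{gather*}
and
\begin{align}
  \GG_\kappa(x,y)={}&\frac{\chi(x,y)}{2\pi}K_0(\kappa|x-y|)
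  +\sum_j\chi_j(x)\int_\Gamma E_{r_j(x)}\,
  D^j_{\theta_j(x)-\theta_j(y)-\pi}\,p_j^y\dd\sigma\nonumber\\
  &+\big(\cU(1-\cA)^{-1}h^y\big)(x).\label{eq:G}
\end{align}

\begin{thm}\label{thm:green}
For $\Re\kappa>0$ the $2N$ functions \eqref{eq:psi} form a basis of
$\NN(z)$, and $\GG_\kappa$ is the kernel of $(H_0-z)^{-1}$. The same
formulae continue these functions holomorphically, with values in
$L^2_{\mathrm{loc}}$, across both imaginary half-axes.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:glue}, $\psi_{k,m,\kappa}$ belongs to $\NN(z)$ and
has the coefficients $b_{j,n}=\delta_{jk}\delta_{nm}$. An element of
$\NN(z)$ with all $b_{j,n}=0$ lies in $\Dom H_0$ and is therefore zero. So
we have a basis.

Next adjoin $a_0=y$ to the configuration as a vortex with zero flux. Take
$b_{0,0}=1/(2\pi)$ and all other $b_{k,m}=0$. Since $y\notin\Lambda$, the
old edges survive, and the amplitudes arriving at $y$ do not occur on the
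right-hand side of the enlarged equation. This equation is therefore solved
by taking $p_j^y$ on the edges $(0,j)$ and $(1-\cA)^{-1}h^y$ on the old
edges, the amplitudes on $(j,0)$ being defined by the equation itself. The
corresponding $u$ is $\GG_\kappa(\cdot,y)$. By Proposition~\ref{prop:glue}
it solves $(Y-z)u=\delta_y$, obeys the boundary conditions of $H_0$, and
decays exponentially. For $f\in\Dom X$ and $v=(H_0-\bar z)^{-1}f$, Green's
formula gives $\int\bar uf=v(y)$. This identifies the kernel.

Put $\eta=\max\{0,-\Re\kappa\}$. By Lemma~\ref{lem:D}(i) we have
$|\cU g(x)|\leq C\|g\|\sum_j\|E_{r_j}\|_{L^2}$ and
\begin{multline}\label{eq:Gbound}
  |\GG_\kappa(x,y)|\leq|K_0(\kappa|x-y|)|\\
  +C\big(1+\ee^{L\eta}\|(1-\cA)^{-1}\|\big)
  \sum_{j,l}\|E_{r_j(x)}\|_{L^2}\|E_{r_l(y)}\|_{L^2}.
\end{multline}
By \eqref{eq:E} these majorants are locally square integrable. So
\eqref{eq:psi} and \eqref{eq:G} are holomorphic wherever $1-\cA$ is
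invertible, and Theorem~\ref{thm:inv} applies.
\end{proof}

\section{Convergence of the series}\label{sec:series}

With $\eta=\max\{0,-\Re\kappa\}$ as above, let
\[
  \cR=\{\kappa:\ |\kappa|\geq C_0\ee^{2L\eta}\}.
\]
For large $C_0$ this set lies in the sector $|\arg\kappa|\leq5\pi/8$. In the
variable $k=\ii\kappa$ it is the region described in the Introduction.

\begin{thm}\label{thm:series}
{\rm(i)} For every configuration there are $C_0$ and $C$ such that
$\|\cA^n\|\leq C2^{-n}\ee^{L\eta}$ for all $n\geq0$ and $\kappa\in\cR$.

{\rm(ii)} Suppose that the vortices lie on a line. For every $\epsilon>0$
there are $C$ and $q<1$ such that $\|\cA^n\|\leq Cq^n$ whenever
$\Re\kappa\geq0$ and $|\kappa|\geq\epsilon$.
\end{thm}

\begin{proof}
(i) The operator $\cA^n$ is a sum of at most $N^{n+2}$ blocks, one for each
path of consecutive edges $e_0,\dots,e_n$. Suppose that $e_1,\dots,e_n$
changes direction $p$ times. It then consists of $p+1$ straight pieces. So
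its length is at most $(p+1)L$, and $n\leq(p+1)(N-1)$. Write each $E_\rho$
as $E_{\rho/2}E_{\rho/2}$. By Lemma~\ref{lem:D}(iii) and \eqref{eq:E}, each
change of direction gains a factor $|\kappa|^{-1/2}$. Thus the block has
norm at most
\[
  C_1^n|\kappa|^{-p/2}\ee^{(p+1)L\eta}\leq C_1^nC_0^{-p/2}\ee^{L\eta}
  \leq C_0^{1/2}\big(C_1C_0^{-1/(2N-2)}\big)^n\ee^{L\eta},
\]
where $C_1$ does not depend on $C_0\geq1$. Take $C_0$ large.

(ii) By (i), compactness and norm continuity in $\kappa$, it suffices to
show that the spectral radius of $\cA(\kappa)$ is less than one for each
$\kappa\neq0$ with $\Re\kappa\geq0$. A power of $\cA$ is compact, so we only
have to exclude eigenvalues. Suppose that $\cA g=\lambda g$ with
$|\lambda|\geq1$. We take $\phi=\pi/4$ and $\Im\kappa\leq0$; the other case
is symmetric. Only $D_0$ and $D_\pi$ occur in $\cA$, and all $\chi_e=1$.

We first move $g$ to the real axis. Let
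\[
  \Omega=\{\sigma:\ |\Im\sigma|\leq\pi/2,\text{ and }
  \Re\sigma\,\Im\sigma\geq0\text{ or }|\Re\sigma|\leq1\}.
\]
This set contains $\R$, $\Gamma$ and the region between them, and $\Gamma$
has positive distance from its boundary. The functions $E_\rho$ are bounded
on $\Omega$, since $\cosh\sigma$ lies in the closed first quadrant on its
unbounded part. Let $\cX$ be the space of functions which are holomorphic
for $|\Im\sigma|<2\pi/3$ and are $O(\ee^{-\beta|\sigma|})$ on $\Omega$.

Multiplication by $E_\rho$ preserves $\cX$. The eigenvector satisfies
\eqref{eq:decay}, so $D_\pi g_e\in\cX$ for every $e$. Furthermore,
$\mathrm{p.v.}\int_\Gamma d_0(\sigma-\sigma')\dd\sigma'
=\mathrm{p.v.}\int_\R d_0=-\cos(\pi\alpha)$. Hence for $f\in\cX$
\begin{equation}\label{eq:D0}
  D_0f(\sigma)=\int_\Gamma d_0(\sigma-\sigma')
  \big(f(\sigma')-f(\sigma)\big)\dd\sigma'.
\end{equation}
The integrand is holomorphic in both variables. For $\sigma$ close to
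$\sigma'\in\Gamma$ we bound it by Cauchy's estimate for $f'$, and otherwise
by the exponential decay of $d_0$. This shows that $D_0\cX\subset\cX$.

The equation for $g_e$ contains at most one term with $D_0$, namely that of
the preceding edge with the same direction. Induction along each of the two
directions now gives $g_e\in\cX$ for all $e$. For real $\sigma$ we may
deform $\Gamma$ to $\R$, both in \eqref{eq:D0} and in $D_\pi$. So the
restriction of $g$ to $\R$ is square integrable and solves $\cA g=\lambda g$
with $\Gamma=\R$.

By \eqref{eq:symbol} and
$|\sin(\pi(\alpha+\ii\tau))|^2=\sin^2(\pi\alpha)+\sinh^2(\pi\tau)$, the
matrix
\[
  \begin{pmatrix}\widehat D_\pi&\widehat D_0\\
  \widehat D_0&\widehat D_\pi\end{pmatrix}
\]
is unitary for every $\tau$. It acts on the two amplitudes arriving at an
inner vortex. At an end vortex there is one amplitude, and $\widehat D_\pi$
acts alone. Number the vortices along the line. As $|E_\rho|\leq1$ on $\R$,
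\[
  \|g\|^2\leq\|\cA g\|^2\leq\|g\|^2-\|D^1_0g_{(2,1)}\|^2 .
\]
Each $D^j_0$ is injective on $L^2(\R)$. So $g_{(2,1)}=0$, and the eigenvalue
equation gives $g_{(1,2)}=0$. Suppose that $g_{(j,j-1)}=g_{(j-1,j)}=0$ for
some $j<N$. The equation on the edge $(j,j-1)$ gives $D^j_0g_{(j+1,j)}=0$,
and the equation on $(j,j+1)$ then gives $g_{(j,j+1)}=0$. Hence $g=0$ on
$\R$, and by analyticity also on $\Gamma$.
\end{proof}

\begin{rem*}
Let $N=2$ and $\Re\kappa>0$. Deform all contours to $\R$, and use
\eqref{eq:symbol} and
$\int_\R E_r\ee^{(\nu+\ii\tau)\sigma}\dd\sigma=2K_{\nu+\ii\tau}(\kappa r)$.
Up to the gauge factor $U$ and constant phases, $\cU\cA^{n-1}h_{k,m}$
becomes the term $S_n$ of the deficiency function in Ref.~\cite{GS}.
Likewise the numbers $\ell_{j,m'}(\cA^nh_{k,m})$ become the terms of the
series $\mathcal{S}_{\omega,\nu}$ and $\TT_{\omega,\nu}$ of that paper. By
(ii), all these series, continued term by term, converge geometrically on
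both sides of the cut.
\end{rem*}

\begin{rem*}
Collinearity is essential for convergence at low energy. Take an equilateral
triangle with side $\rho$, fluxes $1/2$, $\kappa>0$ and $\Gamma=\R$. A
rotation invariant vector has one amplitude for each orientation of the
edges. On such vectors $\cA=E_\rho M$, where by \eqref{eq:symbol}
\[
  \widehat M=-\frac1{\cosh(\pi\tau)}
  \begin{pmatrix}\ee^{-\pi\tau/3}&\ee^{-\ii\pi/6}\\
  \ee^{\ii\pi/6}&\ee^{\pi\tau/3}\end{pmatrix}.
\]
So $M$ is selfadjoint with norm $2$. The spectral radius of $E_\rho M$
equals $\|E_{\rho/2}ME_{\rho/2}\|$ and tends to $2$ as $\kappa\to0$. Thus
the Neumann series diverges for small $\kappa$.

A convergent expansion nevertheless exists for every configuration. We have
$1-\cA=(1-\cA_0)(1-\mathcal{B})$ with $\cA_0$ nilpotent and $\mathcal{B}$
Hilbert-Schmidt. So $(1-\mathcal{B})^{-1}$ is the quotient of the two
Carleman-Fredholm series, which always converge \cite[Chp.~9]{Simon}.
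Theorem~\ref{thm:inv} says that the denominator does not vanish for
$\Re\kappa\geq0$, $\kappa\neq0$.
\end{rem*}

\section{The Krein formula}\label{sec:krein}

Introduce the $N\times N$ matrices $\Sigma=\operatorname{diag}(\gamma_j)$
and
\[
  (\TT_n)_{jk}=\gamma_j^{-1}\delta_{jk}
  -\ell_{j,n}\big((1-\cA)^{-1}h_{k,n}\big),\qquad n\in\{-1,0\}.
\]
For $N=2$ they are, up to normalization, the matrices that have to be
inverted in Ref.~\cite{GS}. The inversion can be avoided by differentiating
a solution and comparing singularities. This device comes from Sato, Miwa
and Jimbo \cite{SMJ}. For $N=2$, relations equivalent to \eqref{eq:TT}
appear in Ref.~\cite{B}.

\begin{thm}\label{thm:krein}
For $\Re\kappa\geq0$, $\kappa\neq0$,
\begin{equation}\label{eq:TT}
  \TT_{-1}\,\Sigma\,\TT_0\,\Sigma=1 .
\end{equation}
For $\Re\kappa>0$ the kernels of $(H^\pm-z)^{-1}$ are
\begin{align*}
  \GG^+_\kappa(x,y)&=\GG_\kappa(x,y)+\frac1{2\pi}\sum_{j,k}
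  (\Sigma\TT_0\Sigma)_{jk}\,\psi_{j,-1,\kappa}(x)\,
  \overline{\psi_{k,-1,\bar\kappa}(y)},\\
  \GG^-_\kappa(x,y)&=\GG_\kappa(x,y)+\frac1{2\pi}\sum_{j,k}
  (\Sigma\TT_{-1}\Sigma)_{jk}\,\psi_{j,0,\kappa}(x)\,
  \overline{\psi_{k,0,\bar\kappa}(y)}.
\end{align*}
These formulae continue $\GG^\pm_\kappa$ holomorphically across both
imaginary half-axes and into $\cR$.
\end{thm}

\begin{proof}
The continuation follows from Theorems~\ref{thm:inv}, \ref{thm:green} and
\ref{thm:series}(i), so let $\Re\kappa>0$. By Proposition~\ref{prop:glue},
the coefficient of $\chi_j\ee^{\ii n\theta_j}$ in $\psi_{k,n,\kappa}$ near
$a_j$ is
\begin{equation}\label{eq:mode}
  (\Sigma^{-1})_{jk}\,I_{-|n+\alpha_j|}(\kappa r_j)
  -(\TT_n)_{jk}\,I_{|n+\alpha_j|}(\kappa r_j).
\end{equation}
The operator $P=\kappa^{-1}(\nabla_{A,1}-\ii\nabla_{A,2})$ commutes with $Y$
outside the vortices. By the recurrence relations,
\begin{equation}\label{eq:lower}
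  P\big(\chi_jI_{\pm(n+\alpha_j)}(\kappa r_j)\ee^{\ii n\theta_j}\big)
  =\chi_jI_{\pm(n-1+\alpha_j)}(\kappa r_j)\ee^{\ii(n-1)\theta_j}.
\end{equation}
Together with \eqref{eq:far} this shows that $P\psi_{k,0,\kappa}\in\NN(z)$.
Its only singular mode at $a_j$ is $n=-1$, with the coefficient
$(\Sigma^{-1})_{jk}I_{1-\alpha_j}-(\TT_0)_{jk}I_{\alpha_j-1}$. Comparing the
terms with $I_{\alpha_j-1}$ and using Theorem~\ref{thm:green}, we get
\[
  P\psi_{k,0,\kappa}=-\sum_l(\Sigma\TT_0)_{lk}\,\psi_{l,-1,\kappa}.
\]
Comparing the terms with $I_{1-\alpha_j}$ by means of \eqref{eq:mode}, we
get $\Sigma^{-1}=\TT_{-1}\Sigma\TT_0$. This is \eqref{eq:TT}.

Let $f\in\Dom X$ and $u=(H_0-z)^{-1}f$. Near the vortices $u$ has the form
\eqref{eq:local} with all $b_{j,n}=0$. Apply Green's formula to $u$ and
$\psi_{j,n,\bar\kappa}$ outside small disks around the vortices. The only
boundary term comes from the Wronskian
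$r(K_\mu\partial_rI_\mu-I_\mu\partial_rK_\mu)=1$, so that
\begin{equation}\label{eq:c}
  c_{j,n}(u)=\frac1{2\pi}\int\overline{\psi_{j,n,\bar\kappa}}\,f,\qquad
  n\in\{-1,0\}.
\end{equation}
By \eqref{eq:bc}, the function $u+\sum_kb_k\psi_{k,-1,\kappa}$ belongs to
$\Dom H^+$ exactly when $(\TT_{-1}b)_j=c_{j,-1}(u)$ for all $j$. It then
equals $(H^+-z)^{-1}f$. Now \eqref{eq:TT} and \eqref{eq:c} give the formula
for $\GG^+_\kappa$. For $H^-$ interchange the modes $-1$ and $0$.
\end{proof}

\section{Resolvent estimates}\label{sec:res}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $1_B$ denotes the
characteristic function of a disk $B$.

\begin{thm}\label{thm:res}
Let the positions and the fluxes be arbitrary, and let $H$ be one of $H_0$,
$H^+$, $H^-$.

{\rm(i)} For $s>1/2$ and $\epsilon>0$ there is $C$ such that
\[
  \|\langle x\rangle^{-s}(H-z)^{-1}\langle x\rangle^{-s}\|\leq C|z|^{-1/2}
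  \qquad\text{for }z\notin\R_+,\ |z|\geq\epsilon .
\]
In particular, the spectrum of $H$ in $(0,\infty)$ is purely absolutely
continuous.

{\rm(ii)} For every disk $B$, the operator $1_B(H+\kappa^2)^{-1}1_B$
continues holomorphically from $\Re\kappa>0$ to $\cR$. There its norm is at
most $C|\kappa|^{-1}\ee^{T\eta}$, with $C$ and $T$ independent of $\kappa$.
\end{thm}

\begin{proof}
(i) We may assume $s<1$. Put $W=\langle x\rangle^{-s}$. For
$\Re\kappa\geq0$ and $|z|\geq\epsilon$, the operators $(1-\cA)^{-1}$ are
uniformly bounded, by Theorems~\ref{thm:inv} and \ref{thm:series}(i). By
\eqref{eq:E}, so are the vectors $h_{k,m}$ and the matrices $\TT_n$.
Minkowski's inequality, Lemma~\ref{lem:D}(ii) and \eqref{eq:E} show that the
$j$th term of $\cU g$ has norm at most $C(|\kappa|r_j)^{-1/2}\|g\|$ in
$L^2(\mathrm{d}\theta_j)$. Hence $\|W\cU g\|\leq C|\kappa|^{-1/2}\|g\|$. For
$0<|\nu|<1$ and $\Re Z\geq0$, the function $K_\nu(Z)$ is $O(|Z|^{-|\nu|})$
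at zero and $O(|Z|^{-1/2})$ at infinity. Altogether,
\begin{equation}\label{eq:psibound}
  \|W\psi_{k,m,\kappa}\|\leq C|\kappa|^{-1/2}.
\end{equation}
In view of Theorem~\ref{thm:krein} it remains to treat $H=H_0$.

Write $z=\lambda+\ii\lambda'$. We may assume $0<|\lambda'|\leq\lambda$,
since otherwise the distance from $z$ to $\R_+$ is at least $|z|/\sqrt2$.
Let $f\in\Dom X$ and $u=(H_0-z)^{-1}f$, and put
\[
  \|f\|_*=\|W^{-1}f\|,\qquad M^2=\|W\nabla_Au\|^2+\lambda\|Wu\|^2 .
\]
We use Morawetz's multiplier method \cite{M}, with \eqref{eq:psibound}
controlling the terms at the vortices. Set
\[
  \Theta_{\mu\nu}=\Re\big(\nabla_{A,\mu}u\,\overline{\nabla_{A,\nu}u}\big)
  -\tfrac12\delta_{\mu\nu}\big(|\nabla_Au|^2-\lambda|u|^2\big).
\]
Outside the vortices,
\begin{align}
  \sum_\mu\partial_\mu\Theta_{\mu\nu}
  &=-\Re\big((f+\ii\lambda'u)\overline{\nabla_{A,\nu}u}\big),
  \label{eq:div}\\
  |\nabla_Au|^2-\lambda|u|^2&=\tfrac12\Delta|u|^2+\Re(f\bar u).
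  \label{eq:lagr}
\end{align}

Take $\Psi=\langle x\rangle-\langle x\rangle^p$ with $p=2-2s\in(0,1)$. As a
function of $r=|x|$ it satisfies $\Psi''\geq p(1-p)W^2$ and
$\Psi'/r\geq(1-p)\langle x\rangle^{-1}$. So its Hessian is at least $cW^2$.
Moreover $\nabla\Psi$ and $\Delta\Psi$ are bounded, and $\Delta^2\Psi$ and
$\Delta(W^2)$ are $O(\langle x\rangle^{-3})$. Multiply \eqref{eq:div} by
$\partial_\nu\Psi$, sum over $\nu$, integrate by parts and use
\eqref{eq:lagr}. There is no contribution from infinity, because $u$ and
$\nabla_Au$ are square integrable. We obtain
\begin{multline}\label{eq:mor}
  \int\operatorname{Hess}\Psi\,(\nabla_Au,\overline{\nabla_Au})
  =\frac14\int|u|^2\Delta^2\Psi+\frac12\Re\int f\bar u\,\Delta\Psi\\
  +\Re\int(f+\ii\lambda'u)\,\nabla\Psi\cdot\overline{\nabla_Au}+Q,
\end{multline}
where $|Q|\leq C\sum_j\limsup_{\varrho\to0}\int_{r_j=\varrho}|\Theta|$. The
other boundary terms at $a_j$ are $O(\varrho^{2\beta})$ and disappear in the
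limit.

The trace of $\Theta$ is $\lambda|u|^2$, which is bounded near $a_j$. The
norm of its traceless part is a constant times
$|(\nabla_{A,1}-\ii\nabla_{A,2})u|\,|(\nabla_{A,1}+\ii\nabla_{A,2})u|$. By
\eqref{eq:lower} and its counterpart raising $n$, these two factors equal
\[
  |\kappa\,c_{j,0}\,I_{\alpha_j-1}(\kappa r_j)|+O(1)\quad\text{and}\quad
  |\kappa\,c_{j,-1}\,I_{-\alpha_j}(\kappa r_j)|+O(1)
\]
as $r_j\to0$. So \eqref{eq:c} and \eqref{eq:psibound} give
\[
  |Q|\leq C|\kappa|\sum_j|c_{j,0}|\,|c_{j,-1}|\leq C\|f\|_*^2 .
\]

From $|\lambda'|\|u\|^2\leq|\langle u,f\rangle|$ and
$\|\nabla_Au\|^2\leq\lambda\|u\|^2+|\langle u,f\rangle|$ we get
\[
  |\lambda'|\,\|u\|\,\|\nabla_Au\|\leq\sqrt{2\lambda}\,|\langle u,f\rangle|
  \leq\sqrt2\,M\|f\|_* .
\]
We now estimate $\|W\nabla_Au\|^2$ by \eqref{eq:mor}, and
$\lambda\|Wu\|^2$ by integrating \eqref{eq:lagr} against $W^2$. The result
is
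\[
  M^2\leq C\big(M\|f\|_*+\|f\|_*^2+\|\langle x\rangle^{-3/2}u\|^2\big).
\]
For large $\lambda$ the last term is absorbed by $M^2$. Then
$M\leq C\|f\|_*$, which is the required bound.

For $\lambda$ in a compact subset of $(0,\infty)$ we can absorb the part of
the last term outside a large disk $B$, because $2s<3$. So
$\|Wu\|\leq C(\|f\|_*+\|1_Bu\|)$, and by density this holds whenever
$\|f\|_*<\infty$. By \eqref{eq:Gbound}, $1_B(H_0-z)^{-1}1_B$ is uniformly
bounded for these $z$. Taking $f$ supported in $B$, we see that
$W(H_0-z)^{-1}1_B$ is uniformly bounded too. Passing to adjoints gives
$\|1_Bu\|\leq C\|f\|_*$ for all $f$, and the bound follows. Absolute
continuity is then a consequence of Stone's formula.

(ii) The continuation was obtained in Theorems~\ref{thm:green} and
\ref{thm:krein}. In $\cR$ we have $\ee^{2L\eta}\leq|\kappa|$. So
Theorem~\ref{thm:series}(i), \eqref{eq:E}, \eqref{eq:Gbound} and the Krein
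formula bound the Hilbert-Schmidt norm of the continued operator by
$C|\kappa|^m$, for some $m$ depending on $B$. Put $T=2L(m+1)$ and consider
\[
  \kappa\,\ee^{T\kappa}\,1_B(H+\kappa^2)^{-1}1_B
\]
on either component of $\cR\cap\{\Re\kappa\leq0\}$. This function is bounded
on the imaginary axis by (i), and on the curve $|\kappa|=C_0\ee^{2L\eta}$ by
the choice of $T$. Inside it grows at most polynomially, and the component
lies in a sector of opening $\pi/8$. By the Phragm\'en-Lindel\"of principle
the function is bounded. For $\Re\kappa>0$ the estimate is contained in (i).
\end{proof}

\section{Concluding remarks}

The threshold $z=0$ is not covered by our results. As $\kappa\to0$ the
factors $E_\rho$ cease to provide compactness, and the zero modes of $H^\pm$
come into play. For $H_0$ the expansion at zero was found by other means in
Ref.~\cite{CDY}. It would be interesting to derive it, together with its
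analog for $H^\pm$, from the operator $\cA$.

Theorem~\ref{thm:res}(ii) supplies, for all configurations, the high energy
bound that Refs.~\cite{CDY,YZ} take from Ref.~\cite{Y}. We have not located
the resonances outside $\cR$. Nor have we examined whether \eqref{eq:G}
leads to an $L^1\to L^\infty$ estimate for $\exp(-\ii tH_0)$.

\begin{thebibliography}{99}

\bibitem{GS} V.~A. Geyler, P. \v{S}\v{t}ov\'{\i}\v{c}ek,
``On the Pauli operator for the Aharonov-Bohm effect with two solenoids,''
arXiv:math-ph/0310029.

\bibitem{S89} P. \v{S}\v{t}ov\'{\i}\v{c}ek,
``The Green function for the two-solenoid Aharonov-Bohm effect,''
Phys. Lett. A \textbf{142}, 5-10 (1989).

\bibitem{HT} J.~H. Hannay, A. Thain,
``Exact scattering theory for any straight reflectors in two dimensions,''
J. Phys. A \textbf{36}, 4063-4080 (2003).

\bibitem{S94} P. \v{S}\v{t}ov\'{\i}\v{c}ek,
``Scattering on a finite chain of vortices,''
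Duke Math. J. \textbf{76}, 303-332 (1994).

\bibitem{CF} M. Correggi, D. Fermi,
``Schr\"odinger operators with multiple Aharonov-Bohm fluxes,''
arXiv:2306.08910.

\bibitem{B} E. Bogomolny,
``Scattering on two Aharonov-Bohm vortices,'' arXiv:1508.04616.

\bibitem{Y} M. Yang,
``Resolvent estimates for the magnetic Hamiltonian with singular vector
potentials and applications,'' arXiv:2112.10019.

\bibitem{CDY} T.~J. Christiansen, K. Datchev, M. Yang,
``Low energy resolvent asymptotics of the multipole Aharonov-Bohm
Hamiltonian,'' arXiv:2408.03233.

\bibitem{YZ} M. Yang, J. Zhang,
``Strichartz estimates for Schr\"odinger equations with the multipole
Aharonov-Bohm Hamiltonian,'' arXiv:2605.24361.

\bibitem{T} H. Tamura,
``Aharonov-Bohm effect in resonances for scattering by three solenoids,''
Proc. Japan Acad. Ser. A \textbf{91} (2015).

\bibitem{CMM} R.~R. Coifman, A. McIntosh, Y. Meyer,
``L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour
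les courbes lipschitziennes,'' Ann. of Math. \textbf{116}, 361-387 (1982).

\bibitem{W} G.~N. Watson,
\emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.
(Cambridge University Press, Cambridge, 1944).

\bibitem{Simon} B. Simon,
\emph{Trace Ideals and Their Applications}, 2nd ed.
(American Mathematical Society, Providence, 2005).

\bibitem{SMJ} M. Sato, T. Miwa, M. Jimbo,
``Holonomic quantum fields III,''
Publ. Res. Inst. Math. Sci. \textbf{15}, 577-629 (1979).

\bibitem{M} C.~S. Morawetz,
``Decay for solutions of the exterior problem for the wave equation,''
Comm. Pure Appl. Math. \textbf{28}, 229-264 (1975).

\end{thebibliography}
\end{document}
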